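\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\gf}{{\rm GF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\PGL}{{\rm PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Open Problem}

\begin{document}

\title{Optimal Ternary Cyclic Codes from Monomials by Descent to Subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Helleseth gave a criterion for the ternary cyclic code $\C_{(1,e)}$ to have the optimal parameters $[3^m-1,3^m-1-2m,4]$, and showed that almost perfect nonlinear monomials $x^e$ satisfy it. In this paper, descent theorems are proved that reduce the criterion from $\gf(3^m)$ to a subfield. As a first consequence, every element of $\Q(3^{1/r})$ other than $0$ and the powers of $3^{1/r}$ is shown to define optimal codes for all $m$ without small prime factors, while the excluded elements define none. As a second consequence, the number of inequivalent optimal codes $\C_{(1,e)}$ is not bounded by any polynomial in $m$. It is at least $(2m/5)^{\Omega(m)}$ when $\gcd(m,6)=1$, where $\Omega(m)$ is the number of prime factors of $m$, and at least $m^{(2-o(1))\log\log m}$ for almost all $m$. Earlier constructions give $O(m^2)$ codes.
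\end{abstract}

\section{Introduction}

A ternary $[n,k,d]$ code is a subspace of $\gf(3)^n$ of dimension $k$ in which the least weight of a nonzero word is $d$. It is {\em cyclic} if it is invariant under the cyclic shift, and it is then determined by a generator polynomial dividing $x^n-1$. Let $n=3^m-1$, let $\alpha$ generate $\gf(3^m)^*$, and let $\C_{(1,e)}$ be the cyclic code of length $n$ generated by the product of the minimal polynomials of $\alpha$ and $\alpha^e$. We call $\C_{(1,e)}$ {\em optimal} if it has parameters $[3^m-1,3^m-1-2m,4]$, since the sphere packing bound excludes a larger distance for this length and dimension.

Carlet, Ding and Yuan \cite{CDY} obtained optimal codes from planar monomials $x^e$. Ding and Helleseth \cite{DH} expressed optimality through two equations over $\gf(3^m)$, deduced that almost perfect nonlinear (APN) monomials also give optimal codes, and posed nine problems. Many further families were then found by solving these equations for one formula for $e$ at a time \cite{LLHDT,LZH,HY,ZH,BZ}; see \cite[Table 1]{BZ} for a list. The largest families known to us are those of Wang and Wu \cite{WW} and of Zhao, Luo and Sun \cite{ZLS}, in which $e(3^s+1)\equiv 3^t+1$ or $e(3^s-1)\equiv 3^t-1$. Soto \cite{Soto} counted their equivalence classes for odd $m$, and found $(3m^2-8m+9)/4$ when $m\ge5$ is prime. All the listed families together contain $O(m^2)$ codes of length $3^m-1$.

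In this paper, we prescribe $e$ only modulo $(3^m-1)/(3^k-1)$ for a divisor $k$ of $m$, and show that the equations of Ding and Helleseth then need to be tested only over $\gf(3^k)$ (Theorems \ref{thm-descent} and \ref{thm-quadratic}). This has two consequences.
\begin{itemize}
\item We determine which families of exponents given by a fixed rational expression in a root $3^{1/r}$ produce optimal codes for infinitely many $m$ (Theorem \ref{thm-class}). All do, apart from the trivial exceptions. The seven APN classes of \cite{DH} are families of this kind, so for $m$ without small prime factors the APN hypothesis can be dropped.
\item Along a tower of subfields, a new choice can be made at each step. This gives superpolynomially many inequivalent optimal codes for almost all $m$, and $\exp(\kappa\log^2m)$ of them, with a constant $\kappa>0$, for infinitely many $m$ (Theorem \ref{thm-count} and Corollary \ref{cor-count}).
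\end{itemize}
We also show that the hypothesis on the cyclotomic coset of $e$ in the criterion of \cite{DH} is redundant unless $4$ divides $m$. The order of the count is not improved when $m$ is prime or a power of $2$.

Some of the ideas have precedents. Saaltink \cite{Saal} bounded the degree of a solution over the base field to show that $x^{-1}$ and small integer powers $x^w$ map the lines of suitable projective spaces to caps. The integer case of Theorem \ref{thm-descent} and the first case of Theorem \ref{thm-quadratic} use the same argument. Treating conjugates of $x$ as separate variables is Dobbertin's multivariate method \cite{Dobb}, and fractional notation for ternary APN exponents appears in \cite{KOPS}. The role of $\PGL_2$ in the equation $x^{3^h+1}+ax+b=0$ is well known \cite{Bluher}.

\section{Preliminaries}

In this section, we set up the notation, recall the criterion of Ding and Helleseth, and prove a bound on the number of zeros of a twisted polynomial.

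\subsection{Notation}

The following conventions hold throughout.
\begin{itemize}
\item $\F$ is an algebraic closure of $\gf(3)$, and all finite fields are subfields of $\F$.
\item $q=3^m$. When a divisor $k$ of $m$ is given, $Q=3^k$ and $\nu=(q-1)/(Q-1)$. Thus $x^\nu$ is the norm of $x\in\gf(q)$ to $\gf(Q)$.
\item $C_e=\{3^je \bmod (q-1):j\ge0\}$, and $\ell_e=|C_e|$ is a divisor of $m$.
\item When a positive integer $r$ prime to $m$ is given, $\bar r$ is a positive integer with $r\bar r\equiv1\pmod m$.
\item $\Omega(m)$ is the number of prime factors of $m$, counted with multiplicity.
\item $N(m)$ is the number of optimal codes $\C_{(1,e)}$ of length $3^m-1$, up to permutation equivalence.
\end{itemize}

\subsection{The criterion of Ding and Helleseth}

\begin{theorem}[{\cite[Theorem 4.1]{DH}}]\label{thm-DH}
Suppose that $e\notin C_1$ and $\ell_e=m$. Then $\C_{(1,e)}$ is optimal if and only if $e$ is even, $x=1$ is the only solution of $(x+1)^e+x^e+1=0$ in $\gf(q)^*$, and $x=0$ is the only solution of $(x+1)^e-x^e-1=0$ in $\gf(q)$.
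\end{theorem}

Let $e$ be even and positive. We call $x\in\F\setminus\gf(3)$ an {\em obstruction} to $e$ if
\begin{equation}\label{eqn-obs}
(x+1)^e=\pm(x^e+1)
\end{equation}
for one of the two signs. We say that $e$ is {\em $m$-optimal} if it is even, has no obstruction in $\gf(3^m)$, and satisfies $\ell_e=m$. This depends only on $e$ modulo $3^m-1$. Every even $e$ is $1$-optimal.

An even $e$ is not in $C_1$, and $\C_{(1,e)}$ then has dimension $q-1-m-\ell_e$. So for $m\ge2$, Theorem \ref{thm-DH} says that $\C_{(1,e)}$ is optimal exactly when $e$ is $m$-optimal. For instance, $e=2$ is $m$-optimal for every $m$, since (\ref{eqn-obs}) becomes $x=0$ or $(x-1)^2=0$.

To count codes we use the following consequence of Dempwolff's classification of power functions \cite{Demp}.

\begin{lemma}[{\cite[Proposition 2.1]{Soto}}]\label{lem-equiv}
Let $m\ge2$, and let $e$ and $f$ be even and nonzero modulo $q-1$. Then $\C_{(1,e)}$ and $\C_{(1,f)}$ are permutation equivalent if and only if $C_e=C_f$.
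\end{lemma}

\subsection{Zeros of twisted polynomials}

Let $\gcd(r,m)=1$. For $x\in\gf(q)$, put
$$
w(x)=\left(x,\,x^{3^{\bar r}},\,\ldots,\,x^{3^{(r-1)\bar r}}\right)\in\F^r.
$$
The next lemma gives a bound that does not depend on $m$. For a square root of the Frobenius map, a bound of this kind is due to Breuillard, Green and Tao \cite[Lemma B.1]{BGT}.

The degree of a Zariski closed set will mean the sum of the degrees of its irreducible components. We use the B\'ezout inequality $\deg(V\cap W)\le\deg V\deg W$, and the fact that a linear projection does not increase the degree \cite{Heintz}.

\begin{lemma}\label{lem-twisted}
Let $G\in\F[X_0,\ldots,X_{r-1}]$ be nonzero of total degree at most $D$, where $D\ge1$. Then $G(w(x))=0$ for at most $\frac13(3D)^{2^{r-1}}$ elements $x\in\gf(q)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the automorphism $z\mapsto z^{3^{\bar r}}$ of $\F$, acting on $\F^r$ coordinatewise. It maps an irreducible closed set to another one of the same dimension and degree. Define the finite morphism
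$$
S(z_0,\ldots,z_{r-1})=(z_1,\ldots,z_{r-1},z_0^3).
$$
It commutes with $\varphi$, and $S^r$ cubes every coordinate. Since $r\bar r\equiv 1\pmod m$, we have
\begin{equation}\label{eqn-shift}
S(w(x))=\varphi(w(x))\quad\mbox{for all }x\in\gf(q).
\end{equation}
The graph $\Gamma$ of $S$ has degree $3$, and $S^{-1}(W)$ is a projection of $\Gamma\cap(\F^r\times W)$. Hence $\deg S^{-1}(W)\le3\deg W$ for every closed set $W$.

Let $Y\subset\F^r$ be irreducible and closed, of dimension $\delta$ with $0<\delta<r$. We claim that $S(Y)\not\subset\varphi(Y)$. Otherwise $S(Y)=\varphi(Y)$, as $S$ is finite. The morphisms $S:\varphi^i(Y)\to\varphi^{i+1}(Y)$ for $0\le i<r$ are then conjugate under $\varphi$, so they have a common degree $b$. Their composite is the cubing map on $Y$, which has degree $[\F(Y):\F(Y)^3]=3^\delta$. Thus $b^r=3^\delta$. This is impossible for $0<\delta<r$, and the claim follows.

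Therefore $Y'=Y\cap S^{-1}(\varphi(Y))$ is a proper closed subset of $Y$ of degree at most $3(\deg Y)^2$. By (\ref{eqn-shift}), it contains every point $w(x)$ that lies on $Y$.

Let $V_0$ be the zero set of $G$. Form $V_{i+1}$ from $V_i$ by replacing each component $Y$ of positive dimension with $Y'$. Every $V_i$ contains all the zeros $w(x)$ of $G$, and $3\deg V_{i+1}\le(3\deg V_i)^2$. The set $V_{r-1}$ is finite, and $3\deg V_{r-1}\le(3D)^{2^{r-1}}$.
\end{proof}

\section{The dimension of the codes $\C_{(1,e)}$}

We first show that the hypothesis $\ell_e=m$ of Theorem \ref{thm-DH} follows from the other conditions in most cases.

\begin{lemma}\label{lem-coset}
Let $e$ be even with no obstruction in $\gf(q)$. If $\ell_e\ne m$, then $4$ divides $m$ and $3^{m/2}+1$ divides $e$.
\end{lemma}

\begin{proof}
Suppose that an odd prime $p$ divides $m/\ell_e$, and put $k=m/p$. Then $e(Q-1)\equiv0\pmod{q-1}$, so $\nu$ divides $e$. We look for $a,b\in\gf(q)^*$ with
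\begin{equation}\label{eqn-fermat}
a^{Q-1}+b^{Q-1}+1=0,\qquad a^{Q-1}\ne1.
\end{equation}
For such a pair, $x=a^{Q-1}$ is not in $\gf(3)$ and satisfies $x^e=(x+1)^e=1$. It is thus an obstruction, contrary to the hypothesis.

If $p=3$, the kernel of the trace to $\gf(Q)$ has $Q^2$ elements, so it contains some $a\notin\gf(Q)$. Dividing $a+a^Q+a^{Q^2}=0$ by $a$ gives (\ref{eqn-fermat}) with $b=a^{Q+1}$.

If $p\ge5$, then $\sqrt q>Q^2$. By the Hasse--Weil bound, the Fermat curve of degree $Q-1$ has at least
$$
q+1-(Q-2)(Q-3)\sqrt q>Q^2(5Q-6)
$$
points over $\gf(q)$. At most $3(Q-1)$ of them have a zero projective coordinate, and at most $(Q-1)^2$ have $a^{Q-1}=1$. So (\ref{eqn-fermat}) has a solution.

Hence $m/\ell_e$ is a power of $2$. If it exceeds $1$, then $\ell_e$ divides $m/2$, and so $3^{m/2}+1$ divides $e$. If moreover $m\equiv2\pmod4$, then $4$ divides $e$. In that case an element $x\in\gf(9)$ with $x^2=-1$ has $x^e=1$ and $(x+1)^4=-1$, so it is an obstruction. Thus $4$ divides $m$.
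\end{proof}

\begin{lemma}\label{lem-transfer}
Let $m/k$ be odd and let $e$ be even. Suppose that every obstruction to $e$ in $\gf(q)$ lies in $\gf(Q)$. If $e$ is $k$-optimal, then it is $m$-optimal. The converse holds when $4\nmid m$.
\end{lemma}

\begin{proof}
Let $e$ be $k$-optimal. Then it has no obstruction in $\gf(q)$. If $\ell_e\ne m$, Lemma \ref{lem-coset} shows that $m$ is even and $3^{m/2}+1$ divides $e$. As $m/k$ is odd, $k$ is even and $3^{k/2}+1$ divides $e$. The coset of $e$ modulo $Q-1$ then has size at most $k/2$, a contradiction. The converse is Lemma \ref{lem-coset} applied to $\gf(Q)$.
\end{proof}

\section{A descent theorem for the ternary cyclic codes $\C_{(1,e)}$}\label{sec-descent}

Fix $r\ge1$ and let $\theta=3^{1/r}$ be the positive real root. Every element of $\Q(\theta)$ can be written as
$$
\varepsilon=\gamma/d,\qquad \gamma=a_0+a_1\theta+\cdots+a_{r-1}\theta^{r-1},
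$$
with integers $a_j$ and $d\ge1$. We fix such an expression and put
$$
H=|a_0|+\cdots+|a_{r-1}|,\qquad c=\tfrac13(6dH)^{2^{r-1}}.
$$
We call $\varepsilon$ {\em degenerate} if $\varepsilon=0$ or $\varepsilon=\theta^j$ for some $j\in\Z$. When $\gcd(m,r)=1$, the assignment $\theta\mapsto3^{\bar r}$ defines a ring homomorphism $\Z[\theta]\to\Z/(q-1)\Z$. The image of $\gamma$ is
$$
\gamma_m=\sum_{j=0}^{r-1}a_j3^{j\bar r}.
$$

\begin{lemma}\label{lem-coprime}
Let $\varepsilon$ be nondegenerate and let $\lambda,\mu\in\F^*$. No element $u$ algebraic over $\F(X_0,\ldots,X_{r-1})$ satisfies both
\begin{equation}\label{eqn-pair}
u^d=\lambda\prod_jX_j^{a_j}\quad\mbox{and}\quad(u+1)^d=\mu\prod_j(X_j+1)^{a_j}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u$ exists. For any valuation $v$, if $v(u)$ and $v(u+1)$ are both nonzero, then they are equal. If $v(u+1)=0$, then $v(u)\ge0$.

Assume that $a_i$ and $a_j$ are nonzero for some $i\ne j$. Choose $s,t>0$ with $a_is\ne a_jt$. Take the monomial valuation in the variables $X_i$, $X_j+1$ and $X_l$ ($l\ne i,j$) with weights $s$, $t$ and $0$, and extend it to the field containing $u$. It vanishes on all the factors in (\ref{eqn-pair}) other than $X_i$ and $X_j+1$. So $dv(u)=a_is$ and $dv(u+1)=a_jt$, a contradiction.

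Since $\varepsilon\ne0$, exactly one coefficient $a_j$ is nonzero. An extension of the $X_j$-adic valuation has $dv(u)=a_j$ and $v(u+1)=0$, so $a_j>0$. Write $d=3^\beta d_0$ and $a_j=3^\delta a$ with $3\nmid d_0a$. With $z=u^{3^\beta}$ and $y=X_j^{3^\delta}$, we have
$$
z^{d_0}=\lambda y^a,\qquad(z+1)^{d_0}=\mu(y+1)^a.
$$
The element $z$ is separable over $\F(y)$, so it has a derivative $z'$ with respect to $y$. Logarithmic differentiation gives
$$
\frac{d_0z'}{z}=\frac ay,\qquad\frac{d_0z'}{z+1}=\frac a{y+1}.
$$
The right sides are nonzero, and dividing one equation by the other gives $z=y$. Hence $d_0=a$ and $\varepsilon=3^{\delta-\beta}\theta^j$, which is degenerate.
\end{proof}

The main theorem is the following. It places no condition on $e$ modulo $Q-1$ beyond parity and the stated congruence.

\begin{theorem}\label{thm-descent}
Let $\varepsilon=\gamma/d$ be nondegenerate. Let $\gcd(m,r)=1$, let $k$ divide $m$, and let $e$ be even with
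\begin{equation}\label{eqn-cong}
de\equiv\gamma_m\pmod{\frac{3^m-1}{3^k-1}}.
\end{equation}
\begin{itemize}
\item[(a)] Every obstruction to $e$ in $\gf(3^m)$ has degree at most $c$ over $\gf(3^k)$.
\item[(b)] Suppose that every prime factor of $m/k$ exceeds $c$. If $e$ is $k$-optimal, then it is $m$-optimal. The converse holds when $4\nmid m$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $x\in\gf(q)$ be an obstruction. Write $w(x)=(x_0,\ldots,x_{r-1})$ and $u=x^e$, so that $u+1=\pm(x+1)^e$. Since $\nu$ divides $de-\gamma_m$, the elements $x^{de-\gamma_m}$ and $(x+1)^{de-\gamma_m}$ lie in $\gf(Q)^*$. Hence there are $\lambda,\mu\in\gf(Q)^*$ with
\begin{equation}\label{eqn-spec}
u^d=\lambda\prod_jx_j^{a_j},\qquad(u+1)^d=\mu\prod_j(x_j+1)^{a_j}.
\end{equation}
Write $\prod_jX_j^{a_j}=A/B$ and $\prod_j(X_j+1)^{a_j}=\tilde A/\tilde B$ in lowest terms over $\gf(3)$, and let
$$
G={\rm Res}_U\left(BU^d-\lambda A,\ \tilde B(U+1)^d-\mu\tilde A\right)\in\gf(Q)[X_0,\ldots,X_{r-1}].
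$$
This is a determinant of order $2d$ whose entries have degree at most $H$, so $\deg G\le2dH$. By Lemma \ref{lem-coprime}, $G\ne0$.

By (\ref{eqn-spec}), $G(w(x))=0$. As $G$ has coefficients in $\gf(Q)$, also $G(w(x^{Q^i}))=0$ for all $i$. Lemma \ref{lem-twisted} now shows that $x$ has at most $c$ conjugates over $\gf(Q)$. This proves (a).

In (b), the degree of $x$ over $\gf(Q)$ divides $m/k$ and is at most $c$, so it is $1$. Since $c\ge2$, the quotient $m/k$ is odd, and Lemma \ref{lem-transfer} applies.
\end{proof}

\section{The optimal cyclic codes defined by algebraic exponents}

Keep the notation of Section \ref{sec-descent}. We call $m$ {\em admissible} if
$$
\gcd(m,2r)=1\quad\mbox{and}\quad\gcd\left(d,\frac{3^m-1}2\right)=1.
$$
For such $m$, the number $(3^m-1)/2$ is odd. So there is a unique even residue $e_m$ modulo $3^m-1$ with
$$
de_m\equiv\gamma_m\pmod{(3^m-1)/2}.
$$
A divisor $k$ of an admissible $m$ is admissible, and $e_m\equiv e_k\pmod{3^k-1}$ by uniqueness.

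Every $m$ whose prime factors exceed $\max\{2,r,d\}$ is admissible. Indeed, if a prime $p$ divided both $d$ and $(3^m-1)/2$, then $p$ would be odd, and the order of $3$ modulo $p$ would divide $\gcd(m,p-1)=1$. This would give $p\mid2$.

\begin{theorem}\label{thm-class}
Let $\varepsilon=\gamma/d\in\Q(3^{1/r})$.
\begin{itemize}
\item[(a)] If $\varepsilon$ is nondegenerate, there is a set $E$ of integers in $[3,c]$ with the following property. For admissible $m>1$, the code $\C_{(1,e_m)}$ has parameters $[3^m-1,3^m-1-2m,4]$ if and only if no member of $E$ divides $m$. In particular, it has these parameters whenever all prime factors of $m$ exceed $\max\{c,r\}$.
\item[(b)] If $\varepsilon$ is degenerate, then $e_m$ is not $m$-optimal for any admissible $m>1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $E$ consist of the admissible $\delta\le c$ for which $e_\delta$ has an obstruction in $\gf(3^\delta)$. By Lemma \ref{lem-coset}, $e_m$ is $m$-optimal exactly when it has no obstruction in $\gf(q)$.

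If $\delta\in E$ divides $m$, an obstruction to $e_\delta$ in $\gf(3^\delta)$ is also an obstruction to $e_m$. Conversely, let $x\in\gf(q)$ be an obstruction to $e_m$, of degree $\delta$ over $\gf(3)$. Then $\delta$ divides $m$, and $\delta\le c$ by Theorem \ref{thm-descent} with $k=1$. Hence $\delta\in E$. The last assertion follows because $c\ge\max\{2,d\}$.

(b) If $\varepsilon=0$, then $e_m\equiv0\pmod{q-1}$, and its coset has size $1$. If $\varepsilon=\theta^j$, then $e_m\equiv3^i\pmod{(q-1)/2}$ for some $i\ge0$. So $x^{e_m}=\pm x^{3^i}$ for all $x\in\gf(q)^*$, with the plus sign when $x$ is a square. Every square $x\in\gf(q)\setminus\gf(3)$ then satisfies
$$
x^{e_m}+1=(x+1)^{3^i}=\pm(x+1)^{e_m},
$$
and is an obstruction.
\end{proof}

\begin{example}
For $r=1$ and $\varepsilon=a/d$, the constant is $c=2d|a|$. Thus the even solution of $7e\equiv-5\pmod{(3^m-1)/2}$ gives an optimal code for every $m>1$ with no prime factor below $71$.
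\end{example}

\begin{example}
In the order in which they are listed in \cite[Section VI]{DH}, the seven APN classes are the exponents $e_m$ attached to
$$
-\frac23,\quad\sqrt3-1,\quad-1,\quad\frac12,\quad(\sqrt[4]3-1)(\sqrt3+1),\quad\frac{\sqrt3-1}2,\quad\frac14.
$$
By Theorem \ref{thm-class}, each of these numbers may be replaced by any other nondegenerate number, at the price of excluding finitely many divisors of $m$.
\end{example}

Open Problems 7.9, 7.10, 7.13, 7.14 and 7.15 of \cite{DH} concern the exponents
\begin{equation}\label{eqn-five}
\frac{3^h+5}2,\quad\frac{3^h-5}2,\quad3^h+5,\quad3^h+13,\quad\frac{3^{m-1}-1}2+3^h+1.
\end{equation}
Bao and Zou \cite{BZ} found counterexamples to the first two problems. For the first problem they also obtained positive answers when $2h\equiv3$ or $3h\equiv2\pmod m$, by computer factorization and under conditions on $m$. Theorem \ref{thm-class} covers all congruences of this shape, for all five problems.

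\begin{corollary}
Let $r\ge2$ and $\gcd(r,s)=1$. There is a constant $c(r,s)$ such that $\C_{(1,e)}$ is optimal whenever $e$ is an even integer in the list (\ref{eqn-five}), $rh\equiv s\pmod m$, and all prime factors of $m>1$ exceed $c(r,s)$.
\end{corollary}

\begin{proof}
For such $m$, the exponents are the $e_m$ attached to $(\theta^s+5)/2$, $(\theta^s-5)/2$, $\theta^s+5$, $\theta^s+13$ and $\theta^s+2/3$. Each of these has two nonzero coordinates in the basis $1,\theta,\ldots,\theta^{r-1}$, and so is nondegenerate.
\end{proof}

\section{The optimal cyclic codes defined by towers of subfields}

For exponents that are a sum of two powers of $3$ modulo $\nu$, descent holds without a lower bound on the prime factors of $m/k$.

\begin{theorem}\label{thm-quadratic}
Let $k$ divide $m$, and let $e$ be even with $e\equiv3^i+3^j\pmod\nu$. Suppose that one of the following holds:
\begin{itemize}
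\item[(a)] $i=j$ and $m/k$ is odd; or
\item[(b)] $m/k$ is a prime $p$ that divides neither $j-i$ nor $Q(Q^2-1)$.
\end{itemize}
If $e$ is $k$-optimal, then it is $m$-optimal. The converse holds when $4\nmid m$.
\end{theorem}

\begin{proof}
In both cases $m/k$ is odd. By Lemma \ref{lem-transfer}, it suffices to exclude an obstruction $x\in\gf(q)\setminus\gf(Q)$. Given such an $x$, put $y=x^{3^i}$. Its degree over $\gf(Q)$ is at least $3$. Let $\sigma$ be the automorphism $z\mapsto z^{3^{j-i}}$ of $\gf(q)$. Equation (\ref{eqn-obs}) takes the form
$$
\mu(y+1)(\sigma(y)+1)=\lambda y\sigma(y)+1
$$
with $\lambda,\mu\in\gf(Q)^*$. Equivalently,
\begin{equation}\label{eqn-moebius}
\big((\mu-\lambda)y+\mu\big)\sigma(y)=1-\mu-\mu y.
\end{equation}

In case (a), $\sigma(y)=y$. Then (\ref{eqn-moebius}) is an equation of degree at most $2$ for $y$ over $\gf(Q)$, with linear coefficient $2\mu\ne0$. This is a contradiction.

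In case (b), note that $(\mu-\lambda)y+\mu\ne0$ and $\sigma(y)\notin\gf(Q)$. So (\ref{eqn-moebius}) shows that $\sigma(y)$ lies in the orbit of $y$ under $\PGL_2(Q)$, acting by fractional linear maps. As $\sigma$ preserves $\gf(Q)$, this orbit is stable under $\sigma$.

Since $p\nmid j-i$, the order of $\sigma$ is divisible by $p$. The Galois group of $\gf(q)$ is cyclic, so $\langle\sigma\rangle$ contains the automorphism $z\mapsto z^Q$, which has order $p$. Hence $y^Q=g(y)$ for some $g\in\PGL_2(Q)$, and $g\ne1$. Iterating gives $y=y^{Q^p}=g^p(y)$.

The fixed points of a nonidentity element of $\PGL_2(Q)$ have degree at most $2$ over $\gf(Q)$. Therefore $g^p=1$, and $p$ divides $|\PGL_2(Q)|=Q(Q^2-1)$. This contradicts (b).
\end{proof}

We have $\gcd(\nu,Q-1)=\gcd(m/k,Q-1)$. So if $m/k$ is prime to $3^k-1$, then case (a) and the Chinese remainder theorem lift every $k$-optimal exponent to an $m$-optimal one.

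\begin{example}
Let $(m,k)=(9,3)$, so that $\nu=757$. The exponent $8$ is $3$-optimal \cite[Section VI]{DH}. Since $1516\equiv8\pmod{26}$ and $1516\equiv2\pmod{757}$, the code $\C_{(1,1516)}$ has parameters $[19682,19664,4]$.
\end{example}

The next lemma shows that different choices in Theorem \ref{thm-quadratic} give different lifts.

\begin{lemma}\label{lem-distinct}
Let $m=pk$ with $p$ an odd prime.
\begin{itemize}
\item[(a)] The residues $2\cdot3^j$ modulo $\nu$, for $j\in\Z/m\Z$, are distinct.
\item[(b)] If $p\ge5$, the residues $3^i+3^j$ modulo $\nu$, for two-element subsets $\{i,j\}$ of $\Z/m\Z$, are distinct.
\end{itemize}
\end{lemma}

\begin{proof}
The number $\nu$ is odd and exceeds $3^{m/2}$. So $3$ has order $m$ modulo $\nu$, which gives (a).

For (b), let $f$ and $g$ be the indicator functions of two subsets with the same residue. Multiplying the congruence by $Q-1$ gives
$$
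\sum_{l=0}^{m-1}\big(f(l-k)+g(l)\big)3^l\equiv\sum_{l=0}^{m-1}\big(g(l-k)+f(l)\big)3^l\pmod{q-1}.
$$
Both sides are ternary expansions with digit sum $4$, so they lie strictly between $0$ and $q-1$. Their digits therefore agree, that is, $f-g$ is invariant under translation by $k$. The orbits of this translation have size $p\ge5$, while $f-g$ is nonzero at no more than four points. Hence $f=g$.
\end{proof}

\begin{theorem}\label{thm-count}
Let $m=2^ap_1\cdots p_t\ge2$, where $p_1\ge\cdots\ge p_t$ are odd primes. Put $m_i=2^ap_1\cdots p_i$ for $0\le i\le t$, and for $i\ge1$ put
$$
b_i=\begin{cases}
2m_i^2/5&\mbox{if }p_i\nmid3(3^{2m_0}-1),\\
m_i/m_0&\mbox{otherwise.}
\end{cases}
$$
Then
$$
N(m)\ge\frac{b_1\cdots b_t}{p_1\cdots p_t}.
$$
\end{theorem}

\begin{proof}
Let $R_i$ be the set of $m_i$-optimal residues modulo $3^{m_i}-1$ that are congruent to $2$ modulo $3^{m_0}-1$. Then $|R_0|=1$. We show that $|R_i|\ge b_i|R_{i-1}|$.

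Put $p=p_i$, $Q=3^{m_{i-1}}$ and $\nu=(Q^p-1)/(Q-1)$, so that $\gcd(\nu,Q-1)=\gcd(p,Q-1)$. If $p\ne3$, the order of $3$ modulo $p$ is less than $p$, and hence prime to $p_1\cdots p_{i-1}$. It follows, for every $p$, that
\begin{equation}\label{eqn-order}
p\mid Q-1\ \Rightarrow\ p\mid3^{m_0}-1,\qquad p\mid Q^2-1\ \Rightarrow\ p\mid3^{2m_0}-1.
\end{equation}
Fix $f\in R_{i-1}$. We distinguish two cases.

\subsubsection*{Case A, where $p\nmid3(3^{2m_0}-1)$}
Here $p\ge5$, and $p\nmid Q(Q^2-1)$ by (\ref{eqn-order}). In particular, $\nu$ is prime to $Q-1$. The number of subsets $\{j,l\}$ of $\Z/m_i\Z$ with $p\nmid j-l$ is $(1-1/p)m_i^2/2\ge b_i$. For each of them, solve
$$
e\equiv f\pmod{Q-1},\qquad e\equiv3^j+3^l\pmod\nu.
$$
The solution lies in $R_i$ by Theorem \ref{thm-quadratic}(b).

\subsubsection*{Case B, where $p\mid3(3^{2m_0}-1)$}
For each of the $b_i$ multiples $j$ of $m_0$ in $\Z/m_i\Z$, consider
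$$
e\equiv f\pmod{Q-1},\qquad e\equiv2\cdot3^j\pmod\nu.
$$
These congruences are compatible. This is clear if $p\nmid Q-1$. Otherwise $p\mid3^{m_0}-1$ by (\ref{eqn-order}), and then $f\equiv2\equiv2\cdot3^j\pmod p$. Any solution lies in $R_i$ by Theorem \ref{thm-quadratic}(a).

In both cases, Lemma \ref{lem-distinct} shows that different choices of $f$ and of the indices give different residues $e$. Hence $|R_t|\ge b_1\cdots b_t$.

Finally, the coset of $2$ modulo $3^{m_0}-1$ has size $m_0$. So if $e$ and $3^je$ both lie in $R_t$, then $m_0$ divides $j$. Each cyclotomic coset thus contains at most $m/m_0$ members of $R_t$, and Lemma \ref{lem-equiv} completes the proof.
\end{proof}

\begin{corollary}\label{cor-count}
Let $m\ge2$.
\begin{itemize}
\item[(a)] If $\gcd(m,6)=1$, then $N(m)\ge(2m/5)^{\Omega(m)}$. In particular, $N(m)\ge(2m/5)^{\log_5m}$ when $m$ is a power of $5$.
\item[(b)] If $m'$ is the odd part of $m$, then $N(m)\ge(m')^{(\Omega(m')-1)/2}$.
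\item[(c)] For every $\eta>0$, we have $N(m)\ge m^{(2-\eta)\log\log m}$ for all $m$ outside a set of natural density zero.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume $t\ge1$ in (a) and (b). Since the primes are in nonincreasing order, $p_1\cdots p_i\ge(m')^{i/t}$. In (a), $m_0=1$ and no $p_i$ divides $24$. Hence $b_1\cdots b_t\ge(2/5)^tm^{t+1}$. In (b), use $b_i\ge p_1\cdots p_i$ to get $b_1\cdots b_t\ge(m')^{(t+1)/2}$. Both claims now follow from Theorem \ref{thm-count}.

For (c), fix an integer $T\ge4$ and consider $m\le X$ as $X\to\infty$. Let $s(m)$ be the largest divisor of $m$ whose prime factors are at most $X^{1/T^2}$. By Mertens' estimate $\sum_{p\le y}(\log p)/(p-1)=\log y+O(1)$,
$$
\sum_{m\le X}\log s(m)\le X\left(\frac{\log X}{T^2}+O(1)\right).
$$
So $s(m)>X^{1/T}$ for at most $(1/T+o(1))X$ values of $m$. Also $m_0>T$ for at most $X/T$ values.

Each of the following three conditions fails for only $o(X)$ values of $m$:
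\begin{itemize}
\item $m\ge X^{1-1/T}$;
\item $\Omega(m)\ge(1-1/T)\log\log X$;
\item at most $(\log\log X)/T$ prime factors of $m$, counted with multiplicity, are at most $3^{2T}$.
\end{itemize}
The second holds by the Hardy--Ramanujan theorem that $\Omega(m)$ has normal order $\log\log m$ \cite[Chapter XXII]{HW}. The third holds because the number of such factors has bounded mean.

Consider any remaining $m$. Fewer than $T^2$ of its prime factors exceed $X^{1/T^2}$. So for $i\ge T^2$ we have $m_i\ge m/s(m)\ge X^{1-2/T}$. A prime $p_i>3^{2T}$ does not divide $3(3^{2m_0}-1)$. Hence at least $(1-2/T)\log\log X-T^2$ indices $i$ have $b_i\ge\frac25X^{2-4/T}$, and all the others have $b_i\ge1$. Theorem \ref{thm-count} gives
$$
\log N(m)\ge\left(2(1-2/T)^2-o(1)\right)\log X\log\log X.
$$
For every sufficiently large $T$, the exceptional set in (c) therefore has upper density at most $2/T$. So its density is zero.
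\end{proof}

\begin{example}
Let $m=625$. The two families of \cite{WW,ZLS} together contain $156251$ inequivalent codes, by \cite[Theorem 3.1]{Soto}. Corollary \ref{cor-count} gives $N(625)\ge250^4>3.9\cdot10^9$.
\end{example}

\section{Concluding remarks}

Theorem \ref{thm-class} decides which numbers in $\Q(3^{1/r})$ define infinitely many optimal codes, and reduces the list of exceptional lengths to a finite computation. We have not tried to make the constant $c$ small. Corollary \ref{cor-count} shows that no finite list of formulas, each giving polynomially many exponents for a given $m$, can describe all the optimal codes $\C_{(1,e)}$.

We expect $N(m)$ to be far larger than our bounds. For prime $m$, the obstructions to $e$ form Frobenius orbits of size $m$, while a random model predicts a bounded number of obstructions on average. This heuristic suggests a positive answer to the following question. We have not been able to prove it, or to obtain an exponential lower bound on $N(m)$ along any sequence of $m$.

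\begin{problem}
As $m$ tends to infinity through the primes, does the proportion of even residues modulo $3^m-1$ that are $m$-optimal tend to $1$?
\end{problem}

A negative answer to the next question would remove the restriction $4\nmid m$ from the converse statements above. It would also show that the hypothesis $\ell_e=m$ in Theorem \ref{thm-DH} is always redundant.

\begin{problem}
Are there $m\equiv0\pmod4$ and a multiple $e$ of $3^{m/2}+1$ that has no obstruction in $\gf(3^m)$?
\end{problem}

\end{document}
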